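\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calT{\mathcal T}
\def\ti{\widetilde}
\def\pt{\partial}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bG{\mathbf G}
\def\rdet{\mathrm{det}^r_{\mathcal N(\pi)}}

\begin{document}
\title[Alexander invariants of ideal triangulations via handles]{The
(twisted/$L^2$)-Alexander polynomial of an ideal triangulation via handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Yoon expressed the Alexander polynomial, the twisted Alexander
polynomial and the $L^2$-Alexander torsion of a 3-manifold through a twisted
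Neumann--Zagier matrix of an ordered ideal triangulation. We give a short proof
of their formulas. Cutting every tetrahedron along a square produces a handle
decomposition in which this matrix is a block of the boundary map, and each
formula becomes the standard expression of a torsion as a ratio of two minors.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

The Alexander polynomial~\cite{Alexander} is a Reidemeister
torsion~\cite{Milnor62}. So are its twisted version~\cite{Wada,Lin,Kitano} and,
in the $L^2$ sense, the $L^2$-Alexander torsion~\cite{DFL}. All three can thus be
computed from the boundary maps of any cell or handle decomposition. The
Neumann--Zagier matrices~\cite{NZ} have a different origin, in the gluing
equations of an ideal triangulation. Garoufalidis and Yoon~\cite{GY} found that,
for an ordered triangulation, a twisted Neumann--Zagier matrix $\bB$ computes all
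three invariants, up to one factor for each member of a family of loops called
the $Z$-curves.

Our goal is to derive their results (Theorems~\ref{thm.1}--\ref{thm.3}) from one
observation. In an ordered tetrahedron, the four edges counted by $\bB$ bound a
square, and the signs with which $\bB$ counts them are their signs in the boundary
of that square. Cutting along the squares leaves solid tori around the
$Z$-curves. Hence the manifold is built from these solid tori by adding 1-handles
and 2-handles, and $\bB$ is the incidence matrix of the added handles
(Proposition~\ref{prop.handle}).

The proof in~\cite{GY} works with the dual spine, where $\bB$ is not a block of a
boundary map. It writes the gluing matrices as Fox derivatives of auxiliary words,
compares those derivatives with the boundary map of the spine, multiplies by a
second matrix, and evaluates the determinant of that matrix by splitting it into
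cyclic blocks, which need a further factorization in the $L^2$ case. None of these
steps is needed here. We keep one idea from that proof, the homotopy of the
$Z$-curves into the boundary, and prove it again in Proposition~\ref{prop.curves}.

Cutting tetrahedra along squares is not new. Schleimer and Segerman~\cite{SS} cut
a veering triangulation along its equatorial squares and obtain solid tori, their
shearing regions. Also for veering triangulations, a factorization of similar
shape, with one factor for each of a family of dual cycles, is due to Landry,
Minsky and Taylor~\cite{LMT}; see also Parlak~\cite{Parlak}. Benedetti and
Petronio~\cite{BP} compute torsions from branched spines, which are dual to
ordered triangulations, using a different cell complex.

Section~\ref{sec.nz} defines $\bB$ and the $Z$-curves, and Section~\ref{sec.det}
recalls the three invariants and states the theorems. The proofs are in
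Section~\ref{sec.handle}. Section~\ref{sec.example} writes out the handle
decomposition for the figure-eight knot.

\section{Twisted Neumann--Zagier matrices}
\label{sec.nz}

This section fixes notation, which follows~\cite{GY}. Let $M$ be a compact
connected 3-manifold whose boundary is a torus, and put $\pi=\pi_1(M)$. We take
$M$ to be oriented, as the labelling of shape parameters presupposes. Let $\calT$
be an ideal triangulation of its interior, with tetrahedra
$\Delta_1,\dots,\Delta_N$. Since $\chi(\pt M)=0$, it has $N$ edges
$e_1,\dots,e_N$. We identify $M$ with the union of the truncated tetrahedra.

We assume that $\calT$ is \emph{ordered}: the vertices of each tetrahedron are
labelled $0,1,2,3$, and the face pairings preserve the order of the labels. Every
edge of $\calT$ is then directed, from the smaller label to the larger. In each
tetrahedron the edges $01$ and $23$ have type $z$. One of the pairs $\{03,12\}$
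and $\{02,13\}$ has type $z'$ and the other has type $z''$. Which is which depends
on the orientation, and will not matter.

Choose lifts $\ti e_i$ and $\ti\Delta_j$ to the universal cover $\ti M$. The
\emph{twisted gluing equation matrices} $\bG,\bG',\bG''\in M_{N\times N}(\BZ[\pi])$
have entries
\begin{equation}
\label{eqn.G}
\bG^\square_{ij}=\sum_{\gamma\in\pi}
\#\{\text{edges of $\gamma\ti\Delta_j$ of type $z^\square$ glued to $\ti e_i$}\}
\;\gamma\,,
\end{equation}
and the \emph{twisted Neumann--Zagier matrices} are
\[
\bA=\bG-\bG',\qquad \bB=\bG''-\bG'\,.
\]

In each tetrahedron, join the centers of the faces $012$ and $013$ by an arc, and
the centers of the faces $023$ and $123$ by a second, disjoint arc. These arcs
close up to loops $Z_1,\dots,Z_m$ with $m\ge1$, the \emph{$Z$-curves} of $\calT$.
We orient them arbitrarily, and also write $Z_k$ for an element of $\pi$ in the
conjugacy class of the $k$-th loop.

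\section{Alexander invariants and the matrix $\bB$}
\label{sec.det}

In this section we state the three theorems for $M$ and $\calT$ as above and a
fixed homomorphism $\alpha:\pi\to\BZ$. The invariants are torsions of the chain
complex of $\ti M$, which is a based complex of free left $\BZ[\pi]$-modules.
Because torsions are simple homotopy invariants, we may use the complex of any
handle decomposition of $M$; see~\cite{Milnor66,Turaev,Luck,DFL}. Matrices act on
row vectors from the right. We shall only meet based complexes of the form
\begin{equation}
\label{eqn.block}
0\longrightarrow R^a
\xrightarrow{\ \pt_2=\left(\begin{smallmatrix}X&*\end{smallmatrix}\right)\ }
R^a\oplus R^b
\xrightarrow{\ \pt_1=\left(\begin{smallmatrix}*\\P\end{smallmatrix}\right)\ }
R^b\longrightarrow0\,,
\end{equation}
where $R$ is a ring and the blocks $X$ and $P$ are square.

\subsection{The Alexander polynomial and its twisted version}

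Let $\rho:\pi\to\mathrm{SL}_n(\BC)$ be a representation. Applying
$\alpha\otimes\rho:g\mapsto t^{\alpha(g)}\rho(g)$ to all matrix entries turns $\bB$
into a matrix $\bB_{\alpha\otimes\rho}(t)$ over $\BC(t)$, and the chain complex of
$\ti M$ into a complex of $\BC(t)$-vector spaces. The \emph{twisted Alexander
polynomial} $\Delta_{\alpha\otimes\rho}(t)$ is defined when this complex is exact,
and is then its torsion. It is determined up to a factor $\pm t^k$ with $k\in\BZ$,
and $\doteq$ denotes equality up to such a factor. For an exact
complex~\eqref{eqn.block} over a field, the definition of torsion
reads~\cite[Theorem~2.2]{Turaev}
\begin{equation}
\label{eqn.tor}
\tau=\pm\frac{\det X}{\det P}\qquad\text{whenever }\det P\neq0\,.
\end{equation}
For the trivial 1-dimensional representation we write $\bB_\alpha(t)$ for the
matrix and, as in~\cite{GY}, $\Delta_\alpha(t)/(t-1)$ for the torsion. When $M$ is
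a knot exterior and $\alpha$ is the abelianization, $\Delta_\alpha(t)$ is the
classical Alexander polynomial~\cite{Milnor62}.

\begin{theorem}[{\cite[Theorem~3.1]{GY}}]
\label{thm.1}
If $\Delta_\alpha(t)$ is defined, then
\[
\det\bB_\alpha(t)\doteq\frac{\Delta_\alpha(t)}{t-1}\,
\prod_{k=1}^m\bigl(t^{\alpha(Z_k)}-1\bigr)\,.
\]
Unless $\det\bB_\alpha(t)=0$, the product may be replaced by $(t^d-1)^m$ for some
integer $d\ge0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.2]{GY}}]
\label{thm.2}
If $\Delta_{\alpha\otimes\rho}(t)$ is defined, then
\begin{equation}
\label{eqn.main}
\det\bB_{\alpha\otimes\rho}(t)\doteq\Delta_{\alpha\otimes\rho}(t)\,
\prod_{k=1}^m\det\bigl(t^{\alpha(Z_k)}\rho(Z_k)-I_n\bigr)\,.
\end{equation}
Unless $\det\bB_{\alpha\otimes\rho}(t)=0$, the product may be replaced by
$\det(t^{\alpha(\gamma)}\rho(\gamma)-I_n)^m$ for some peripheral curve $\gamma$.
\end{theorem}

\subsection{The $L^2$-Alexander torsion}

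For real $t>0$, let $\alpha_t:\BZ[\pi]\to\BR[\pi]$ be the ring homomorphism
$g\mapsto t^{\alpha(g)}g$. Applying it to the chain complex of $\ti M$ gives a
complex over $\BR[\pi]$. Its $L^2$-torsion, set equal to $0$ if the complex is not
weakly acyclic or not of determinant class, is the \emph{$L^2$-Alexander torsion}
$\tau^{(2)}(M,\alpha)(t)$. For functions on $(0,\infty)$, the sign $\doteq$ means
equality up to a factor $t^r$ with $r\in\BR$ fixed.

Write $\rdet$ for the regular Fuglede--Kadison determinant. It vanishes on square
matrices that act non-injectively on row vectors over $\ell^2(\pi)$. We use two
further standard facts. The first is the analogue of~\eqref{eqn.tor}: a
complex~\eqref{eqn.block} over $\BR[\pi]$ has
$L^2$-torsion~\cite[Lemma~3.1]{DFL}
\begin{equation}
\label{eqn.tor2}
\tau^{(2)}=\frac{\rdet(X)}{\rdet(P)}\qquad\text{whenever }\rdet(P)\neq0\,.
\end{equation}
The second is that, for $c_k>0$ and $g_k\in\pi$ of infinite
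order~\cite[Proposition~2.4 and Lemma~2.8]{DFL},
\begin{equation}
\label{eqn.circle}
\rdet\bigl(\mathrm{diag}(c_1g_1-1,\dots,c_mg_m-1)\bigr)
=\prod_{k=1}^m\max\{1,c_k\}\,.
\end{equation}

\begin{theorem}[{\cite[Theorem~3.3]{GY}}]
\label{thm.3}
If each $Z_k$ has infinite order in $\pi$, then
\[
\rdet(\alpha_t(\bB))\doteq\tau^{(2)}(M,\alpha)(t)\,\max\{1,t^d\}\,,
\qquad d=\sum_{k=1}^m|\alpha(Z_k)|\,.
\]
\end{theorem}

\section{Handles and twisted NZ matrices}
\label{sec.handle}

In this section we construct the handle decomposition and read the three theorems
off its chain complex.

\subsection{Squares in tetrahedra}

The closed edge path $0\to3\to1\to2\to0$ bounds a properly embedded disk $Q_j$ in
$\Delta_j$, which we call its \emph{square}; see Figure~\ref{fig.square}. The
square cuts $\Delta_j$ into two balls, one containing the faces $012$, $013$ and
the other the faces $023$, $123$. The path follows $03$ and $12$ forwards, and $13$
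and $02$ backwards. We can therefore orient $Q_j$ so that
\begin{equation}
\label{eqn.square}
\text{$\pt Q_j$ follows both $z''$-edges forwards and both $z'$-edges backwards.}
\end{equation}

\begin{figure}[htb]
\begin{tikzpicture}[>=stealth]
\fill[gray!20] (0,0) rectangle (3,3);
\node[circle,fill=white,inner sep=2pt] (a) at (0,0) {$0$};
\node[circle,fill=white,inner sep=2pt] (b) at (3,3) {$1$};
\node[circle,fill=white,inner sep=2pt] (c) at (0,3) {$2$};
\node[circle,fill=white,inner sep=2pt] (d) at (3,0) {$3$};
\draw[very thick,->] (a) -- node[below] {$+$} (d);
\draw[very thick,->] (b) -- node[right] {$-$} (d);
\draw[very thick,->] (b) -- node[above] {$+$} (c);
\draw[very thick,->] (a) -- node[left] {$-$} (c);
\draw[->] (a) -- (b);
\draw[dashed,->] (c) -- (d);
\end{tikzpicture}
\caption{The square of an ordered tetrahedron, with the signs of its sides in the
path $0\to3\to1\to2\to0$. The edge $01$ lies above it and $23$ below.}
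\label{fig.square}
\end{figure}

\begin{proposition}
\label{prop.handle}
The manifold $M$ has a handle decomposition whose chain complex over $\BZ[\pi]$
has the form~\eqref{eqn.block} with
\[
X=\bB,\qquad P=\mathrm{diag}(Z_1-1,\dots,Z_m-1)\,.
\]
\end{proposition}

\begin{proof}
Remove from $M$ a thin tubular neighborhood of each edge, and call the result $H$.
The neighborhood of $e_i$ is a 2-handle, attached to $H$ along a meridian $\mu_i$
of $e_i$.

The faces and the squares meet $H$ in disjoint properly embedded disks, which cut
$H$ into $2N$ balls, the half-tetrahedra. Each half has two faces, and these are
the two joined by an arc of a $Z$-curve. If we cut along the squares alone, the
halves therefore remain glued in cycles, and form $m$ solid tori with cores
$Z_1,\dots,Z_m$. Cutting also along one face $F_k$ in the $k$-th solid torus leaves
$m$ balls. So $H$ consists of 0-handles $v_1,\dots,v_m$, of 1-handles
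$s_1,\dots,s_N$ with cocores $Q_j$, and of 1-handles $\ell_1,\dots,\ell_m$ with
cocores $F_k$. As $v_k\cup\ell_k$ is a solid torus with core $Z_k$, suitable lifts
and orientations give
\[
\pt_1\ti\ell_k=(Z_k-1)\,\ti v_k\,.
\]
This is the block $P$.

Orient $\mu_i$ by the right-hand rule around the directed edge $e_i$, and the core
of $s_j$ by the positive normal of $Q_j$. Lift $\mu_i$ to a meridian $\ti\mu_i$ of
$\ti e_i$, and $Q_j$ to the square $\ti Q_j$ of $\ti\Delta_j$. The coefficient of
$\gamma\ti s_j$ in the boundary of the $i$-th lifted 2-handle is the intersection
number of the attaching circle $\ti\mu_i$ with the cocore $\gamma\ti Q_j$. Now
$\ti\mu_i$ crosses this square once for every side that is glued to $\ti e_i$. The
crossing is positive exactly when the boundary of the square follows that side in
the direction of $\ti e_i$. By~\eqref{eqn.square}, a side of type $z''$ contributes
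$+1$ and a side of type $z'$ contributes $-1$. Summing over $\gamma$ and comparing
with~\eqref{eqn.G} gives $X=\bG''-\bG'=\bB$.
\end{proof}

\subsection{Curves on the boundary}

The next fact, due to Garoufalidis and Yoon~\cite[Proposition~4.2]{GY}, serves
only to collect the $m$ factors of Theorems~\ref{thm.1} and~\ref{thm.2} into a
power.

\begin{proposition}
\label{prop.curves}
The $Z$-curves are homotopic to disjoint simple closed curves on $\pt M$.
\end{proposition}

\begin{proof}
On each truncated face with labels $a<b<c$, mark the midpoint of the side created
by truncating $b$. The face pairings respect the marks. The marks of $012$ and
$013$ lie on two sides of the boundary triangle at vertex $1$, and those of $023$
and $123$ on two sides of the boundary triangle at vertex $2$. Join each pair by a
segment in its triangle. No triangle receives two segments, so the segments form
disjoint simple closed curves on $\pt M$. Slide the center of each face to its
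mark. Since a truncated tetrahedron is a ball, this extends to a homotopy from the
$Z$-curves to these curves.
\end{proof}

\subsection{Determinants and the (twisted) Alexander polynomial}

\begin{proof}[Proof of Theorems~\ref{thm.1} and~\ref{thm.2}]
Apply $\alpha\otimes\rho$ to Proposition~\ref{prop.handle}. We get an exact
complex~\eqref{eqn.block} in which $X=\bB_{\alpha\otimes\rho}(t)$ and $\det P$ is
the product in~\eqref{eqn.main}. If $\det P\ne0$, then~\eqref{eqn.main}
is~\eqref{eqn.tor}. If $\det P=0$, take $x\ne0$ with $xP=0$. The cycle $(0,x)$
equals $y\,\pt_2$ for some $y\neq0$, and then $yX=0$. So both sides
of~\eqref{eqn.main} vanish.

Suppose that $\det X\ne0$. Then no $Z_k$ is trivial, so the curves of
Proposition~\ref{prop.curves} are essential. Being disjoint on a torus, they are
parallel to one curve $\gamma$, which we orient so that $\alpha(\gamma)\ge0$. Each
$Z_k$ is thus conjugate to $\gamma^{\pm1}$. The matrix
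$U=t^{\alpha(\gamma)}\rho(\gamma)$ has determinant $t^{n\alpha(\gamma)}$, so
$\det(U^{-1}-I_n)\doteq\det(U-I_n)$ and $\det P\doteq\det(U-I_n)^m$. This proves
Theorem~\ref{thm.2}. Theorem~\ref{thm.1} is the case $n=1$, with
$d=\alpha(\gamma)$.
\end{proof}

\subsection{Fuglede--Kadison determinants and the $L^2$-Alexander torsion}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
Apply $\alpha_t$ to Proposition~\ref{prop.handle}. By~\eqref{eqn.circle} the
determinant of $\alpha_t(P)$ is nonzero, and~\eqref{eqn.tor2} gives
\[
\rdet(\alpha_t(\bB))\doteq\tau^{(2)}(M,\alpha)(t)\,
\prod_{k=1}^m\max\{1,t^{\alpha(Z_k)}\}\,.
\]
Since $\max\{1,t^{-a}\}=t^{-a}\max\{1,t^a\}$, we may replace each $\alpha(Z_k)$ by
its absolute value. The product then equals $\max\{1,t^d\}$.
\end{proof}

The following two remarks are by-products and are not used in the proofs.

\begin{remark}
In the case that Theorem~\ref{thm.3} excludes, $\rdet(\alpha_t(\bB))=0$ for all
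$t$. Indeed, if $Z_k$ has finite order $r$, then
$(1+Z_k+\dots+Z_k^{r-1})\,\ti\ell_k$ is a nonzero cycle. As $H_1(\ti M)=0$, it
equals $y\,\pt_2$ for some $y\ne0$, and $y\,\bB=0$. Hence $\alpha_t(\bB)$
annihilates the nonzero vector $\alpha_t(y)$.
\end{remark}

\begin{remark}
One can cut instead along the squares that miss the $z''$-edges. The solid tori
then follow the $Z''$-curves, whose arcs join the two faces at each $z''$-edge. We
lose control of the signs, but each side of a square still contributes $\pm1$, so
$X\equiv\bG+\bG'\equiv\bA$ modulo $2$. The same argument gives, up to a power of
$t$,
\[
\det\bA_\alpha(t)\equiv\frac{\Delta_\alpha(t)}{t-1}\,
\prod_k\bigl(t^{\alpha(Z''_k)}-1\bigr)\pmod 2\,.
\]
The third family of squares treats $\bA-\bB$ and the $Z'$-curves in the same way.
These are the congruences of~\cite[Remark~4.5]{GY}.
\end{remark}

\section{Example}
\label{sec.example}

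We illustrate Proposition~\ref{prop.handle} with the ordered triangulation of the
figure-eight knot complement in~\cite[Section~5]{GY}. It has two tetrahedra and
four cooriented faces $g_1,\dots,g_4$. The meridians of its two edges pass through
corners of tetrahedra and through faces in the order
\begin{align*}
\mu_1&:\quad z_1\,g_3\,z_2''\,g_4\,z_1\,g_2\,z_2'\,g_3^{-1}\,z_1'\,g_4^{-1}\,z_2'\,g_1\,,\\
\mu_2&:\quad z_1'\,g_2\,z_2\,g_4\,z_1''\,g_1^{-1}\,z_2''\,g_2^{-1}\,z_1''\,g_3\,z_2\,g_1\,,
\end{align*}
where $z_j^\square$ stands for a corner of $\Delta_j$ of type $z^\square$. The
$Z$-curves are $g_1g_3$ and $g_2g_4$, and we choose $F_1=g_3$ and $F_2=g_4$. A
corner $z_j''$ crosses $Q_j$ positively, a corner $z_j'$ crosses it negatively, and
a corner $z_j$ misses it. So the 2-handles are attached along
\[
\mu_1=\ell_1\,s_2\,\ell_2\,s_2^{-1}\,\ell_1^{-1}\,s_1^{-1}\,\ell_2^{-1}\,s_2^{-1},
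\qquad
\mu_2=s_1^{-1}\,\ell_2\,s_1\,s_2\,s_1\,\ell_1\,.
\]
The abelianization $\alpha$ is represented by the cocycle with values $0,0,-1,1$
on $s_1,s_2,\ell_1,\ell_2$. In this basis the boundary maps are
\[
\pt_2=\left(\begin{array}{cc|cc}
-t&t^{-1}-2&1-t&t^{-1}-1\\
2t-1&t&t&1
\end{array}\right),
\qquad
\pt_1=\left(\begin{array}{cc}
1&-1\\-1&1\\\hline t^{-1}-1&0\\0&t-1
\end{array}\right).
\]
The left block of $\pt_2$ is the matrix $\bB_\alpha(t)$ found in~\cite{GY}. Its
determinant is $-t^{-1}(t-1)(t^2-3t+1)$, and the lower block of $\pt_1$ has
determinant $-t^{-1}(t-1)^2$. Their ratio is $(t^2-3t+1)/(t-1)$, whose numerator is
the Alexander polynomial of the figure-eight knot.

\end{document}
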